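# Learning Halfspaces with Small Weights, with and without Adaptivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A halfspace on $\{0,1\}^n$ with an unknown threshold and unknown weights in $\{0,\dots,t\}$ is to be identified exactly from membership queries. The best known non-adaptive algorithm, due to Abasi, Abdi and Bshouty, makes $n^{O(t^3)}$ queries, while the best known lower bound has order $n^t$. We close this gap.

First, we show that such a halfspace is determined by its values on a Hamming ball of radius $4t-1$ around any boundary point. This gives a non-adaptive proper learner with query and time complexity $n^{O(t)}$.

Second, for every fixed $t\ge4$ we prove that the optimal number of non-adaptive queries is $\Theta(n^{2t-2})$. Both the upper and the lower bound are new.

Third, for every fixed $t\ge1$ we prove that the optimal number of adaptive queries is $\Theta(n^t)$.

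## I. Introduction

Each of $n$ objects has an unknown weight in $\{0,\dots,t\}$. A scale reports only whether a chosen set of objects reaches an unknown threshold. How many weighings are needed to predict its answer on every set? This is the problem of exactly learning a halfspace with small weights from membership queries [1]. With weights in $\{0,1\}$ and a known threshold, it is threshold group testing without a gap [2]. As in group testing, non-adaptive schemes are of particular interest, since all their queries can be made in parallel.

Abboud, Agha, Bshouty, Radwan and Saleh [3] proved a lower bound of order $n^t$. They also showed that $2^{n-o(n)}$ queries are needed once the weight $-1$ is allowed. Abasi, Abdi and Bshouty [4] reduced the adaptive upper bound from $n^{O(t^5)}$ to $n^{O(t)}$, using two rounds. Their non-adaptive algorithm makes $n^{8t^3+O(t^2)}$ queries. This left open whether $n^{O(t)}$ non-adaptive queries suffice, and what the exponent is in either model.

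### A. Our contributions

- For all $n$ and $t$, we give a non-adaptive proper learner with $n^{O(t)}$ queries and running time. It also handles negative weights if one positive and one negative example are supplied.
- For fixed $t\ge4$, we construct a non-adaptive design with $O(n^{2t-2})$ queries and prove a matching lower bound.
- For fixed $t\ge1$, we give an adaptive algorithm with $O(n^t)$ queries, matching the lower bound of [3].

Section II defines the problem and Section III describes the designs. Section IV states the results, and Section V explains the ideas. The proofs are in Sections VI–IX and the appendices.

## II. Problem Formulation

We identify points of $\{0,1\}^n$ with subsets of $[n]$ and write $w(x)=\sum_{i\in x}w_i$. For integers $w_1,\dots,w_n,u$, the halfspace $f=[w\ge u]$ equals $1$ at $x$ exactly when $w(x)\ge u$. The class $\mathrm{HS}_t$ has weights in $\{0,\dots,t\}$, and $\mathrm{HS}^\pm_t$ has weights in $\{-t,\dots,t\}$.

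A learner queries values of $f$ and must identify $f$ as a function. It is *proper* if it outputs a representation in the class. Let $T_{\rm ad}(n,t)$ and $T_{\rm na}(n,t)$ be the least worst-case numbers of queries of deterministic adaptive and non-adaptive learners for $\mathrm{HS}_t$.

A *witness* for $f,g$ is a point where they differ. A non-adaptive design succeeds if and only if it contains a witness for every pair $f\ne g$.

A *boundary point* of $f$ is a point with value $1$ that has a neighbour with value $0$. The *chain* consists of the sets $C_i=\{1,\dots,i\}$ for $0\le i\le n$. A non-constant $f\in \mathrm{HS}_t$ is monotone, so it has a boundary point on the chain.

## III. Query Designs and Decoding

**Design 1.** Query every point within Hamming distance $4t+1$ of the chain.

**Decoding.** If $f$ is constant on the chain, output that constant. Otherwise take a boundary point $z$ on the chain, and use the ball of radius $4t+1$ around $z$ as follows.

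1. For each $i$, look for two points that differ only in coordinate $i$ and have different values. They reveal the sign of $w_i$. Complement the variables of negative sign.
2. For each pair $i,k$, look for two points that differ by exchanging $i$ and $k$ and have different values. Record which variable is heavier. Order the variables consistently with these records, heavier first.
3. Try all non-increasing weight vectors in $\{0,\dots,t\}^n$ and all thresholds. Output a halfspace that agrees with $f$ on the ball.

The layout of this design and the enumeration of sorted weights follow [4]. What is new is that so small a radius suffices.

**Design 2.** Here $t$ is fixed, and implied constants depend on $t$. By adding variables of weight zero we may assume that $n$ is a power of two. A *block* is a dyadic subinterval of $[n]$, and its *parent* is the block of twice its length that contains it. Set
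$$j=2t-2,\quad L=4t^2,\quad M=12t^3,\quad K=(t+1)^2M,\quad K_0=2(t+1)^2j,\quad q=100K_0^2 .$$
We use three ingredients.

*Universal families.* For each block $I$, fix a family $\mathcal U(I)$ of subsets of $I$, including $\emptyset$, with the following property. For every $Y\subseteq I$ with $|Y|\le2K$, each subset of $Y$ equals $s\cap Y$ for some $s\in\mathcal U(I)$. A random choice gives such a family of size $O(\log(2|I|))$ [5].

*Masks.* Let $\mathcal M(J)$ be the union of $\mathcal U(I)$ over all blocks $I\subseteq J$, and let $\mathcal M=\mathcal M([n])$. Summing over block lengths gives $|\mathcal M(J)|=O(|J|)$.

*Hashed chains.* For each nonempty $G\subseteq[n]$, fix $O(|G|)$ maps $h:G\to[q]$ such that any two elements collide under at most a fraction $2/q$ of them. The maps $x\mapsto(\alpha x\bmod p)\bmod q$ of [6] have this property, where $G$ is numbered $1,\dots,|G|$, the prime $p$ lies in $(|G|,2|G|]$, and $1\le\alpha<p$. For $G'\subseteq G$, let $\Gamma(G',G)$ consist of all sets
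$$\big(G'\cap h^{-1}(S)\big)\cup\big(G\cap h^{-1}(S')\cap C_k\big),\qquad S,S'\subseteq[q],\quad 0\le k\le n,$$
where $h$ ranges over these maps. There are $O(|G|^2)$ such sets.

Design 2 consists of the following sets and their complements. Here $\mu,\mu'$ range over $\mathcal M$, the index $i$ over $0,\dots,n$, and $b$ over $2,4,8,\dots,n$.

- **F1.** $C_i\triangle\mu\triangle A$, with $|A|\le j-2$.
- **F2.** $\mu\triangle A$, with $|A|\le j-1$.
- **F3.** $C_i\triangle\mu\triangle\mu'$.
- **F4.** $s_1\triangle\cdots\triangle s_r\triangle\nu$. Here $I_1,\dots,I_r$ are blocks of length $b/2$, $r\le j$, $s_k\in\mathcal U(I_k)$, and $\nu\in\mathcal M(J)$ for the parent $J$ of $I_1$. When $r\le j-1$, we also include the symmetric difference of each such set with $\mu$.
- **F5.** The members of $\Gamma(G',G)$, where $G'$ is a union of at most $j$ blocks of length $b/2$ and $G$ is the union of their parents.
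- **F6.** $(C_i\setminus I)\cup x$, where $I$ is a block and $x\in\Gamma(I,I)$.

The decoder outputs any member of $\mathrm{HS}_t$ consistent with the answers.

## IV. Main Results

### A. Upper bounds

**Theorem 1.** Let $t\ge1$, and let $z$ be a boundary point of $f\in\mathrm{HS}^\pm_t$.

a) If $g\in\mathrm{HS}^\pm_t$ agrees with $f$ on the ball of radius $4t-1$ around $z$, then $g=f$.

b) A representation of $f$ can be computed in time $n^{O(t)}$ from its values on the ball of radius $4t+1$ around $z$.

In particular, Design 1 learns $\mathrm{HS}_t$ properly in time $n^{O(t)}$, using at most $(n+1)\sum_{i\le4t+1}\binom ni$ non-adaptive queries.

The same bounds hold for $\mathrm{HS}^\pm_t$ when a positive and a negative example are given: replace the chain by a shortest path between them.

**Theorem 2.** For every fixed $t\ge4$, Design 2 learns $\mathrm{HS}_t$ with $O(n^{2t-2})$ queries.

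### B. Lower bound

**Theorem 3.** For $t\ge2$ and $n\ge2t-2$, we have $T_{\rm na}(n,t)\ge\binom n{2t-2}$.

### C. Comparison between upper and lower bounds

**Corollary 1.** For every fixed $t\ge4$, $T_{\rm na}(n,t)=\Theta(n^{2t-2})$. Uniformly for $2\le t\le n/8$, $\log T_{\rm na}(n,t)=\Theta(t\log(n/t))$.

The first statement combines Theorems 2 and 3, and the second combines Theorems 1 and 3.

### D. Adaptive learning

**Theorem 4.** For every fixed $t\ge1$, $T_{\rm ad}(n,t)=\Theta(n^t)$.

**Remark 1.** Theorems 2 and 4 concern the number of queries only. We do not determine the exact non-adaptive exponent for $t\le3$. For $t=2,3$ our proofs place it between $2t-2$ and $2t$.

## V. Intuition and Proof Sketches

**A. Theorem 1.** The argument of [4] finds a small set of flips with a prescribed sum under two weight vectors at once. This two-dimensional problem is the source of the exponent $t^3$. We need only two disjoint sets of flips, one invisible to $f$ and the other invisible to $g$. A minimal witness cannot contain both, and each is found by a one-dimensional argument.

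**B. Theorems 2 and 3.** Suppose many variables have weight $a$ in $f$ and weight $a'$ in $g$. These variables can absorb any multiple of $a$ or $a'$, so the two invisible sets need only have zero sum modulo $a$ and $a'$. This leaves at most $2t-2$ variables to be located individually. The extremal case of the Fine–Wilf periodicity theorem [7] shows that this many can be necessary.

Finding the right place on the chain and the variables of equal weight would cost two more factors of $n$. We avoid them by growing blocks around the individually located variables. At block length $b$ this saves a factor $b^{2t-2}$ and costs only about $b^2$.

**C. Theorem 4.** Flips of at most $t$ variables reveal which variables are interchangeable. Once this is known, a constant number of further queries suffices.

## VI. Proof of Theorem 1

We use a variant of [4, Lemma 2].

**Lemma 1.** Any list of at least $2t$ integers from $[-t,t]$ whose sum lies in $(-t,t]$ has a nonempty sublist of at most $2t$ terms with sum zero.

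*Proof.* Order the terms greedily. Take a nonnegative term when the current sum is at most $0$, and a nonpositive term otherwise. If no suitable term remains, the sums move monotonically to the total. So all partial sums lie in $(-t,t]$, which contains $2t$ integers. Two of the first $2t+1$ partial sums, counting the empty sum, coincide. ∎

### A. Proof of Theorem 1-a)

Let $f=[w\ge u]$ and $g=[w'\ge u']$ agree on the ball. Then $z$ is a boundary point of both, so $r=w(z)-u$ and $r'=w'(z)-u'$ lie in $[0,t-1]$.

For $U\subseteq[n]$ write $f_U=f(z\triangle U)$ and $\sigma(U)=w(z\triangle U)-w(z)$. Define $g_U$ and $\sigma'$ likewise. Both $\sigma$ and $\sigma'$ are additive, with terms in $[-t,t]$. Moreover, $f_U=1$ exactly when $\sigma(U)\ge-r$, and similarly for $g$.

Suppose $f\ne g$, and take an inclusion-minimal $H$ with $f_H\ne g_H$. Then $|H|\ge4t$. By symmetry assume $f_H=1$ and $g_H=0$, so that $\sigma(H)\ge-r$ and $\sigma'(H)\le-r'-1$.

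We first show that $\sigma(H)<t$. Otherwise $f_{H\setminus\{i\}}=1$ for every $i\in H$, and hence $g_{H\setminus\{i\}}=1$ by minimality. This forces $\sigma'(\{i\})\le-1$ for every $i\in H$. Then $\sigma'(H\setminus\{i\})\le-(4t-1)<-r'$, a contradiction.

Lemma 1 now gives a nonempty $U\subset H$ with $\sigma(U)=0$ and $|U|\le2t$. We have $f_U=f_{H\setminus U}=1$, and so $g_U=g_{H\setminus U}=1$. Therefore
$$-r'\le\sigma'(H\setminus U)=\sigma'(H)-\sigma'(U)\le-1 .$$
Since $|H\setminus U|\ge2t$, Lemma 1 gives a nonempty $V\subseteq H\setminus U$ with $\sigma'(V)=0$. Put $Z=H\setminus(U\cup V)$. Using in turn $\sigma(U)=0$, minimality, and $\sigma'(V)=0$,
$$f_H=f_{Z\cup V}=g_{Z\cup V}=g_Z=f_Z=f_{Z\cup U}=g_{Z\cup U}=g_H .$$
This contradicts the choice of $H$. ∎

### B. Proof of Theorem 1-b)

Apply part a) to $f$ and the function obtained by complementing variable $i$. If they differ, Step 1 of the decoder sees the difference and learns the sign of $w_i$. If they do not, $i$ is irrelevant and can be given weight zero. After Step 1, then, $f$ has a representation with weights in $\{0,\dots,t\}$.

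In the same way, Step 2 records an inequality for every pair of variables in which $f$ is not symmetric. Every recorded inequality holds in every representation, so a consistent order exists.

Suppose two adjacent variables in this order have increasing weights in some representation. Then neither was recorded as heavier, so $f$ is symmetric in them and their weights may be exchanged. Repeating this yields a non-increasing representation.

Step 3 therefore finds a consistent halfspace among $\binom{n+t}{t}(tn+2)$ candidates. By part a), it equals $f$. The total time is $n^{O(t)}$. ∎

## VII. Proof of Theorem 2

### A. Size of the design

Families F1 and F2 have size $O(n^j)$, while F3 and F6 have size $O(n^4)$. For a given $b$, families F4 and F5 contribute $O(n^jb^{2-j}\log^jb)$ sets. Since $j\ge6$, the total is $O(n^j)$.

### B. Locating witnesses

The definitions in this subsection and Lemmas 2 and 3 apply to every $t\ge1$.

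Fix distinct non-constant $f=[w\ge u]$ and $g=[w'\ge u']$ in $\mathrm{HS}_t$. The *type* of variable $i$ is $(w_i,w'_i)$. A variable is *active* if its type is not $(0,0)$. The values of $f$ and $g$ at $x$ depend only on the *active part* of $x$, that is, its set of active variables.

Let $P$ be a set of variables of a common type $(a,a')$ with $a,a'\ge1$. Define
$$\kappa(y)=\Big\lceil\frac{u-w(y)}a\Big\rceil,\qquad \kappa'(y)=\Big\lceil\frac{u'-w'(y)}{a'}\Big\rceil .$$
Then $f(y)=1$ exactly when $\kappa(y)\le0$, and likewise for $g$. Flipping one variable changes $\kappa$ by at most $t$. Adding a variable of type $(a,a')$ lowers both $\kappa$ and $\kappa'$ by exactly one.

Call $y$ *discordant* if $\kappa(y)\ne\kappa'(y)$. Every witness is discordant. Conversely, the following holds.

**Observation.** Start from a discordant set and add, one at a time, variables that are inactive or of type $(a,a')$. If $f$ changes from $0$ to $1$ at some step, then one of the two sets at that step is a witness.

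Indeed, $g$ cannot change at the same step.

A set $H\subseteq[n]\setminus P$ is *critical at* $y$ if $y\triangle H$ is discordant but $y\triangle U$ is not, for any proper subset $U$ of $H$. The next lemma applies to critical sets, because a ceiling can be rewritten as a floor. It is proved in Appendix A.

**Lemma 2.** Let $1\le a,a'\le t$. Let $X,X'$ be integer affine functions on the subsets of a finite set $H$, with coefficients $\sigma_i,\sigma'_i$. Put
$$D(U)=\lfloor X(U)/a\rfloor-\lfloor X'(U)/a'\rfloor .$$
Suppose that $D(H)\ne0$ and that $D$ vanishes on all proper subsets of $H$.

a) We have $|H|\le2t-1$. If $t\ge2$, then $|H|\le2t-2$.

b) If $t\ge4$ and $|H|\ge2t-3$, then $\gcd(a,a')=1$ and $\max(a,a')=t$.

c) If $t\ge4$ and $|H|=2t-2$, then all $i\in H$ have the same pair $(\sigma_i\bmod a,\ \sigma'_i\bmod a')$, and neither residue is zero.

The next lemma is proved in Appendix B. Write $R=[n]\setminus P$.

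**Lemma 3.**

a) Suppose $\kappa(\emptyset)\le|P|$, and let $x$ be a witness. Then there is a witness $H\cup B$, where $H\subseteq x\setminus P$ is critical at $\emptyset$, $B\subseteq P$ and $|B|\le\kappa(\emptyset)$.

b) Suppose $\kappa(R)\ge1$. Then there is a witness $(R\setminus H)\cup B$, where $H$ is critical at $R$ and $B\subseteq P$.

c) Suppose $|P|=M$, $\kappa(\emptyset)>L$ and $\kappa(R)\le M-L$. Let $y_0=C_i\setminus P$ for the least $i$ with $\kappa(C_i\setminus P)\le M-L$. If $H\subseteq R$, $|H|\le2t-1$ and $y_0\triangle H$ is discordant, then $(y_0\triangle H)\cup B$ is a witness for some $B\subseteq P$. Moreover, a critical set at $y_0$ exists.

d) Suppose instead that $P$ consists of $M$ variables of type $(a,0)$ or $(0,a)$, with $a\ge1$. Then some $(C_i\setminus P)\cup B$ with $B\subseteq P$ is a witness.

When $|P|=M$ and $a,a'\ge1$, at least one of a), b) and c) applies.

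### C. Correctness of the design

Suppose, for a contradiction, that $f\ne g$ agree on Design 2. It contains $\emptyset$ and $[n]$, so neither function is constant. There are more than $2K$ active variables, since otherwise $\mathcal U([n])$ would contain a witness.

Let $J$ be any block with at least $K$ active variables. A minimal sub-block with at least $K$ active variables has fewer than $2K$, and $M$ of them share a type. Thus $J$ contains a set $P$ of $M$ variables of one type, each subset of which is the active part of a member of $\mathcal M(J)$. We call such a set a *reservoir*.

For $B\subseteq P$ and $H\subseteq[n]\setminus P$, the set $((C_i\setminus P)\triangle H)\cup B$ has the same active part as $C_i\triangle\mu\triangle H$ for a suitable mask $\mu$. By Lemma 3-d) and F1, both coordinates of the type of every reservoir are therefore positive.

Fix a reservoir $P$ in $[n]$, of type $(a,a')$. The dual function $1-f([n]\setminus x)$ has the same weights as $f$ and threshold $w([n])-u+1$. The design is closed under complements, so we may replace both functions by their duals. Hence we may assume
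$$u\le\tfrac12\big(w([n])+1\big).\tag{1}$$
Put $k_0=\kappa(\emptyset)$.

#### Case 1: $k_0\le L$

Here $u\le tL$. Lemma 3-a) gives a witness $x=H\cup B$, with $H$ critical at $\emptyset$, $B\subseteq P$ and $|B|\le L$. By Lemma 2-a) and F2, we have $|H|=j$.

We claim that all variables of $H$ have the same type. By Lemma 2-c), the types of two of them differ by $(\alpha a,\alpha'a')$ for integers $\alpha,\alpha'$. Neither singleton is discordant, so $\alpha=\alpha'$. One modulus equals $t$, and in that coordinate both weights lie in $[1,t-1]$. Hence $\alpha=0$.

Let $b$ be the least length for which some block $J$ of length $b$ meets $H$ and has at least $K$ active variables. Choose $v\in H\cap J$. Each block of length $b/2$ that meets $H$ has fewer than $K$ active variables. Its universal family therefore realizes any subset of them as an active part.

Take a reservoir $P'$ in $J$. The set $P'\setminus x$ has at least $M-j-L\ge tL\ge u$ elements. Apply Lemma 3-a) with $P'\setminus x$ in place of $P$, using the type of $P'$. We obtain a witness $H'\cup B'$ with $H'\subseteq x$, $|H'|\le j$ and $B'\subseteq P'\setminus x$.

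If $H'\subseteq H$, this witness is the active part of a set in F4. Use the blocks of length $b/2$ that meet $H$, with $v\in I_1$, and let $\nu$ supply $B'$.

Otherwise $|H'\cap H|\le j-1$. Since the variables of $H$ have equal types, we may assume that $H'\cap H$ lies in a $(j-1)$-subset of $H$ containing $v$. Use the at most $j-1$ blocks that meet this subset, again with $v\in I_1$. Let $\nu$ supply $B'$, and let the extra mask $\mu$ supply $H'\cap B$. So F4 again contains a witness, a contradiction.

#### Case 2: $k_0>L$

By (1), $w([n])-u\ge u-1\ge aL$. Hence
$$\kappa(R)=M-\lfloor(w([n])-u)/a\rfloor\le M-L,$$
and Lemma 3-c) applies. By F1, a critical set at $y_0$ has at least $j-1$ elements. Lemma 2-b) gives $\gcd(a,a')=1$ and $\max(a,a')=t$.

Call a variable *pure* if its type is $(a,a')$, and *foreign* if it is active but not pure. No foreign type is proportional to $(a,a')$. Whether a set is discordant depends only on its foreign variables. We also have the following fact.

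$(*)$ Suppose $j$ foreign variables have the same type and lie all inside or all outside a set $y$. Then flipping some of them, possibly none, makes $y$ discordant.

To see this, imagine unlimited copies of such a variable. Since its type is not proportional to $(a,a')$, flipping enough copies makes $\kappa\ne\kappa'$. The least such number is at most $j$, by Lemma 2-a).

Let $I$ be a minimal block with at least $K_0$ foreign variables, or let $I=[n]$ if there is no such block. In both cases $I$ has fewer than $2K_0$ foreign variables.

**Case 2a: $I$ has at most $2K$ active variables.** Then $I\ne[n]$, so $I$ has at least $K_0$ foreign variables. Some $j$ of them have the same type and lie on the same side of $y_0$. By $(*)$ and Lemma 3-c), there is a witness $(y_0\triangle H)\cup B$ with $H$ a set of foreign variables in $I$. A member of $\mathcal U(I)$ has active part $H$. So F3 contains a witness, a contradiction.

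From now on $I$ has more than $2K$ active variables, and so it has $m\ge K$ pure variables. We use two further facts.

$(**)$ For every $y\subseteq[n]\setminus I$, there is a set $H$ of at most $j$ foreign variables of $I$ such that $y\cup H$ is discordant.

If $I$ has at least $K_0$ foreign variables, this follows from $(*)$. Otherwise $I=[n]$ and $y=\emptyset$, and a minimal discordant set will do, by Lemma 2-a).

**Lemma 4.** Let $H\subseteq G'\subseteq G\subseteq I$, where $H$ consists of foreign variables and $G$ is nonempty. Then $\Gamma(G',G)$ contains an increasing sequence of sets, growing one variable at a time, with these properties:

- the foreign variables of each set are exactly $H$;
- the first set contains at most $1/8$ of the pure variables of $G'$;
- the last set contains at least $7/8$ of the pure variables of $G$.

*Proof.* Choose $h$ at random. It fails to be injective on the foreign variables of $G$ with probability at most $4K_0^2/q$.

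Call a pure variable *spoiled* if it collides with a foreign variable of $G$. Each is spoiled with probability at most $4K_0/q$. By Markov's inequality, more than $1/8$ of the pure variables of $G$ are spoiled with probability at most $32K_0/q$. The same bound holds for $G'$.

These three probabilities sum to less than one, so some $h$ avoids all three events. Take $S=h(H)$, let $S'$ be the set of values taken by no foreign variable of $G$, and let $k$ increase from $0$ to $n$. ∎

**Case 2b: $m\ge4k_0$.** Take $H$ from $(**)$ with $y=\emptyset$. Let $H^+=H$, unless $H$ is empty, in which case let $H^+$ be any singleton in $I$.

Let $b$ be the least length for which the union $G$ of the blocks of length $b$ meeting $H^+$ has at least $4k_0$ pure variables. Then $2\le b\le|I|$, so $G\subseteq I$. The corresponding union $G'$ at length $b/2$ has fewer than $4k_0$ pure variables.

The sequence from Lemma 4 lies in F5 and consists of discordant sets. At its first set, $\kappa\ge k_0-jt-k_0/2>0$. At its last set, $\kappa\le k_0-\frac78\cdot4k_0<0$. By the Observation it contains a witness, a contradiction.

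**Case 2c: $m<4k_0$.** By (1),
$$u-w([n]\setminus I)\le\tfrac12\big(w(I)+1\big),\qquad w(I)\le am+2K_0t .$$
Hence $\kappa([n]\setminus I)\le m/2+K_0t+2\le3m/4$.

Let $y=C_i\setminus I$ for the least $i$ with $\kappa(C_i\setminus I)\le3m/4$. Then $\kappa(y)>m/4$. For $i=0$ this is the case assumption, and for $i>0$ we have $\kappa(y)>3m/4-t$.

Take $H$ from $(**)$, apply Lemma 4 with $G'=G=I$, and add $y$ to each set of the sequence. The resulting sets lie in F6 and are discordant. At the first, $\kappa>m/4-jt-m/8\ge0$. At the last, $\kappa\le3m/4-7m/8<0$. By the Observation one of them is a witness.

Every case is contradictory, which proves Theorem 2. ∎

For $t=2,3$, enlarge F1 by allowing $|A|\le j$. Lemmas 2-a) and 3 then give a witness directly. This is the bound $O(n^{2t})$ of Remark 1.

## VIII. Proof of Theorem 3

For each $H\subseteq[n]$ of size $2t-2$, consider
$$f(x)=\big[(t-1)|x\setminus H|+|x\cap H|\ge2t-2\big],\qquad g(x)=\big[t|x\setminus H|+|x\cap H|\ge2t-1\big].$$
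Both belong to $\mathrm{HS}_t$.

- If $|x\setminus H|\ge2$, both equal $1$.
- If $|x\setminus H|=1$, both equal $1$ exactly when $|x\cap H|\ge t-1$.
- If $x\subseteq H$, then $g(x)=0$, while $f(x)=1$ only for $x=H$.

So $H$ is the only witness. Every successful design therefore contains all sets of size $2t-2$. ∎

## IX. Proof of Theorem 4

### A. Lower bound

This bound is due to [3], and we include a proof. For $|H|=t$, give weight $t-1$ to the variables of $H$ and weight $t$ to the others, and use threshold $t^2-t+1$. The resulting function differs from $[|x|\ge t]$ only at $H$. On the target $[|x|\ge t]$, a learner must therefore query all $\binom nt$ such sets.

### B. The algorithm

*Step 1.* Build a set $W$ of $K$ variables, each certified as relevant by two queried points that differ only in that variable and have different values.

To extend the current $W$, query $z$ and $z\cup([n]\setminus W)$ for all $z\subseteq W$. If each such pair has equal values, monotonicity shows that $f$ depends only on $W$, and $f$ is known. Otherwise, binary search between the two points of a disagreeing pair certifies a new variable. This step costs $O(\log n)$ queries.

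*Step 2.* For all $B\subseteq P\subseteq W$, find by binary search the least $i$ with $f((C_i\setminus P)\cup B)=1$, if there is one. Let $\mathcal I$ consist of these indices together with $0$ and $n$.

The indices cut $[n]\setminus W$ into $O(1)$ *segments*. Let $\mathcal B_r$ be the set of points that, outside $W$, are within distance $r$ of some $C_i$ with $i\in\mathcal I$. It has size $O(n^r)$ and is invariant under permutations within segments.

*Step 3.* Query $\mathcal B_t$. Call two variables in the same segment *alike* if exchanging them changes no answer on $\mathcal B_t$.

**Lemma 5.** Every $g\in\mathrm{HS}_t$ consistent with the answers so far is symmetric in every pair of alike variables.

*Proof.* Suppose that exchanging two alike variables turns $g$ into $\tilde g\ne g$. All variables of $W$ have positive weight in $g$. Choose $P\subseteq W$ consisting of $M$ variables of the same weight $a$.

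Apply Lemma 3 to the pair $g,\tilde g$, for which $P$ has type $(a,a)$. It gives a witness $(y\triangle H)\cup B$, where $y=C_i\setminus P$ and $H$ is critical at $y$. Here $i\in\mathcal I$. Indeed, $i$ is $0$, or $n$, or the index found in Step 2 for a set $B$ of size $M-L$.

The set $y$ is invariant under the exchange, while $y\triangle H$ is discordant. So $H$ contains exactly one of the two exchanged variables. Its other elements have equal weights in $g$ and $\tilde g$.

If there were at least $a$ other elements, flipping some nonempty subset of them would change both weighted sums by the same multiple of $a$. Removing that subset from $H$ would preserve discordance, contrary to criticality. Hence $|H|\le a\le t$. The witness lies in $\mathcal B_t$, so the two variables are not alike, a contradiction. ∎

By Lemma 5, two variables of a segment are alike exactly when $f$ is symmetric in them. This is an equivalence relation. It has at most $t+1$ classes per segment, since variables of equal weight are alike.

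*Step 4.* Query one point from each orbit of $\mathcal B_{2t-1}$ under permutations within classes. An orbit is specified by an index in $\mathcal I$, a subset of $W$, and the number of flips in each class. There are therefore $O(1)$ orbits.

Suppose some $g\in\mathrm{HS}_t$ with $g\ne f$ is consistent with all answers. Then $W$ contains $M$ variables of a common type with both coordinates positive. Lemmas 2-a) and 3 give a witness in $\mathcal B_{2t-1}$. By Lemma 5, both functions are constant on its orbit, so Step 4 queried a witness. This is a contradiction.

The algorithm thus identifies $f$ with $O(n^t)$ queries. ∎

## Appendix A: Proof of Lemma 2

Call a nonempty $U\subseteq H$ *null* if $\sigma(U)\equiv0\pmod a$, and *null′* if $\sigma'(U)\equiv0\pmod{a'}$. Any $a$ elements contain a null set, and any $a'$ elements contain a null′ set.

**Step 1: no null set is disjoint from a null′ set.** Suppose $U$ and $V$ were such sets, and put $Z=H\setminus(U\cup V)$. Then
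$$D(H)-D(Z\cup U)-D(Z\cup V)+D(Z)=0,$$
because this identity holds for each of the two floors separately. The last three terms vanish, so $D(H)=0$, a contradiction. It follows that
$$|H|=a+a'-1-s\quad\text{for some } s\ge0 .$$
It also follows that no set of at most $a-1-s$ elements is null, since $a'$ other elements would remain. The symmetric statement holds for null′ sets.

**Step 2: if $s=0$ or $a\ge3s+3$, all but at most $s$ elements have the same residue $\sigma_i\bmod a$.** The symmetric statement holds for $\sigma'$. This is a counting argument of the kind used in [8].

For $s=0$ and $a\le2$ the claim is immediate. Otherwise $\ell=a-1-s\ge2s+2$. If the claim fails, $H$ contains $s+1$ disjoint pairs, each consisting of two different residues.

Extend these pairs to a list of $\ell$ elements in which each pair is consecutive. Consider the $\ell+1$ prefixes of the list. For each pair, consider also the prefix ending at its first member, with that member replaced by its partner. This gives $\ell+s+2=a+1$ sets.

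Any two of them are nested or differ by exchanging the members of a pair. Their sums are therefore distinct modulo $a$, which is impossible.

**Step 3: if $a=a'$, then $|H|\le\max(a,2a-4)$.** The case $a=1$ follows from Step 1.

*Prime powers.* Let $a$ be a power of a prime $p$, and suppose $|H|>a$. For every integer $X$ we have $\binom Xa\equiv\lfloor X/a\rfloor\pmod p$: both sides vanish for $0\le X<a$, and both increase by one modulo $p$ when $X$ increases by $a$.

The function $\binom{X(U)}a$ is a polynomial of degree at most $a$ in the indicators of $U$. Its alternating sum over all $U\subseteq H$ is therefore zero, and the same holds for $X'$. Hence $D(H)\equiv0\pmod p$.

Now take a proper null set $U$ and write
$$D(H)=D(H)-D(H\setminus U)-D(U)+D(\emptyset).$$
On the right, the first floor contributes zero, and the second contributes at most one in absolute value. So $D(H)=0$, a contradiction.

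*Other moduli.* Now $a=6$ or $a\ge10$. Suppose $|H|\ge2a-3$, so that $s\le2$. It suffices to find a proper subset $U$ that is both null and null′, since then $D(H)-D(H\setminus U)=D(U)-D(\emptyset)=0$.

Unless $a=6$ and $s=2$, Step 2 applies. At least $|H|-2s=2a-1-3s\ge a$ elements share both residues, and any $a$ of them form such a set $U$.

If $a=6$ and $s=2$, there are nine elements, and no set of at most three is null. The residue $0$ is absent, and $3$ occurs at most once. The residues $2$ and $4$ occur at most twice in total. The residues $1$ and $5$ do not both occur.

After a change of sign, at least six residues thus equal $1$. This excludes the residue $4$, and it prevents $2$ and $3$ from occurring together. So the residues other than $1$ are at most one $3$ or at most two $2$s. The same holds for $\sigma'$.

If six elements have residue pair $(1,1)$, they form $U$. Otherwise the pairs are two copies of $(2,1)$, two of $(1,2)$ and five of $(1,1)$. Take one $(2,1)$, one $(1,2)$ and three $(1,1)$.

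**Step 4: conclusion.** Part a) follows from Steps 1 and 3.

Let $t\ge4$ and $|H|\ge2t-3$. Steps 1 and 3 show that $\{a,a'\}$ is $\{t-1,t\}$ or $\{t-2,t\}$. For part b), it remains to exclude the second possibility when $t$ is even.

In that case $s=0$, so by Step 2 all elements share both residues. Since $D$ vanishes on singletons, any two coefficient pairs differ by a multiple of $(a,a')$. Consequently, for any fixed element $i$,
$$D(U)=\Big\lfloor\frac{X(\emptyset)+|U|\sigma_i}a\Big\rfloor-\Big\lfloor\frac{X'(\emptyset)+|U|\sigma'_i}{a'}\Big\rfloor .$$
As functions of $|U|$, the increments of these two floors have periods $a$ and $a'$. They agree in their first $|H|-1=a+a'-2$ terms.

The Fine–Wilf theorem [7] states that two sequences with periods $a$ and $a'$ are equal if they agree in $a+a'-\gcd(a,a')$ consecutive terms. Here the gcd is $2$, so $D(H)=0$, a contradiction. This proves part b).

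If $|H|=2t-2$, then $\{a,a'\}=\{t-1,t\}$ and $s=0$. Steps 1 and 2 give part c). ∎

## Appendix B: Proof of Lemma 3

By the Observation, if $y\subseteq R$ is discordant and $1\le\kappa(y)\le|P|$, then $y\cup B$ is a witness for some $B\subseteq P$ with $|B|\le\kappa(y)$. Also, $x\setminus P$ is discordant for every witness $x$.

a) Take a minimal discordant $H\subseteq x\setminus P$. It is critical at $\emptyset$. One of $f,g$ vanishes at $x$, and hence at $H$. If $f(H)=0$, then $1\le\kappa(H)\le\kappa(\emptyset)\le|P|$, and the preceding remark applies. Otherwise $H$ itself is a witness.

b) Take a witness $x$ and a maximal discordant $y$ with $x\setminus P\subseteq y\subseteq R$. Then $H=R\setminus y$ is critical at $R$. One of $f,g$ equals $1$ at $y\cup P$. If $f$ does, then $1\le\kappa(R)\le\kappa(y)\le|P|$, and the remark applies. Otherwise $y\cup P$ is a witness.

c) Along the chain, $\kappa$ drops by at most $t$ per step. Since $M\ge2L+t$, we have $L<\kappa(y_0)\le M-L$. Flipping at most $2t-1$ variables changes $\kappa$ by at most $L$. So $1\le\kappa(y_0\triangle H)\le M$, and the remark applies. A critical set exists because some subset of $R$ is discordant.

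d) By symmetry assume that the type is $(a,0)$, and define $\kappa$ as before. Since $f$ is non-constant, $\kappa(\emptyset)\ge1$ and $\kappa(R)\le M$. The first set $y=C_i\setminus P$ with $\kappa(y)\le M$ therefore has $\kappa(y)\ge1$. Then $f(y)\ne f(y\cup P)$, while $g(y)=g(y\cup P)$. One of these two sets is a witness. ∎
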